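# A short proof of convergence to the asymmetric tacnode process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Vető proved that two touching families of non-colliding Brownian bridges converge to the asymmetric tacnode process. We give a short proof of the full multi-time theorem. In a basis made of two shifted copies of the Hermite functions, the finite kernel already has the form of the limit kernel. One estimate for Hermite functions, proved here on a single straight contour, then gives the theorem by dominated convergence.

## 1. The theorem and what is new

### The model

Fix $\lambda>0$ and $\sigma\in\mathbb R$. Let $m=m(n)$ be integers with $m=\lambda n+o(n^{1/3})$, for example $m=\lfloor\lambda n\rfloor$. Put
$$
a_1=-\Big(\sqrt n+\frac\sigma2n^{-1/6}\Big),\qquad a_2=\sqrt\lambda\Big(\sqrt n+\frac\sigma2n^{-1/6}\Big).
$$
Consider $n$ standard Brownian bridges from $a_1$ to $a_1$ and $m$ from $a_2$ to $a_2$ on the time interval $[0,1]$, conditioned not to collide. As usual, this means the limit of the model with distinct endpoints as the endpoints merge.

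Fix a finite set $S\subset\mathbb R$ and take $n$ large. Let $X_n$ be the point process of those $(\tau,\xi)\in S\times\mathbb R$ for which some path is at position $\frac12\xi n^{-1/6}$ at time $\frac12(1+\tau n^{-1/3})$.

### The limit kernel

Write
$$
\kappa=\lambda^{1/6},\qquad \alpha=(1+\lambda^{-1/2})^{1/3},\qquad \beta=(1+\lambda^{1/2})^{1/3}=\kappa\alpha,\qquad \tilde\sigma=\kappa\beta^2\sigma .
$$
Let $p(\tau;\xi_1,\xi_2)=(4\pi\tau)^{-1/2}e^{-(\xi_1-\xi_2)^2/4\tau}$ and $K_{\rm Ai}(x,y)=\int_0^\infty \mathrm{Ai}(x+r)\mathrm{Ai}(y+r)\,dr$. The extended Airy function is
$$
\mathrm{Ai}^{(\tau)}(x)=e^{\frac23\tau^3+\tau x}\mathrm{Ai}(\tau^2+x)=\int_{\operatorname{Re}z=c}e^{z^3/3+\tau z^2-xz}\,\frac{dz}{2\pi i}\qquad(c>-\tau). \tag{1}
$$
The second equality is the usual Airy integral in the variable $z+\tau$. Vertical lines are always oriented upwards. Following [FV1], define
$$
B_{\tau,\xi}(x)=\int_0^\infty \mathrm{Ai}^{(\tau)}(\xi+\alpha r)\,\mathrm{Ai}(x+r)\,dr,\qquad b_{\tau,\xi}(x)=\kappa\,\mathrm{Ai}^{(\kappa^2\tau)}(-\kappa\xi+\beta x),
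$$
$$
\begin{aligned}
L^{\lambda,\sigma}(\tau_1,\xi_1,\tau_2,\xi_2)={}&\int_0^\infty \mathrm{Ai}^{(-\tau_1)}(\sigma+\xi_1+r)\,\mathrm{Ai}^{(\tau_2)}(\sigma+\xi_2+r)\,dr\\
&+\alpha\big\langle B_{\tau_2,\sigma+\xi_2}-b_{\tau_2,\sigma+\xi_2},\,(1-K_{\rm Ai})^{-1}B_{-\tau_1,\sigma+\xi_1}\big\rangle,
\end{aligned}
$$
where the inner product and the inverse are taken in $L^2(\tilde\sigma,\infty)$. The extended tacnode kernel is
$$
\begin{aligned}
\mathcal L(\tau_1,\xi_1,\tau_2,\xi_2)={}&-\mathbf 1_{\tau_1<\tau_2}\,p(\tau_2-\tau_1;\xi_1,\xi_2)+L^{\lambda,\sigma}(\tau_1,\xi_1,\tau_2,\xi_2)\\
&+\kappa\,L^{1/\lambda,\,\kappa^4\sigma}(\kappa^2\tau_1,-\kappa\xi_1,\kappa^2\tau_2,-\kappa\xi_2).
\end{aligned}\tag{2}
$$

**Theorem** (Ferrari–Vető [FV1, Theorem 1.1]). *The processes $X_n$ have correlation kernels that converge to $\mathcal L$ uniformly on compact sets. They converge in distribution to a determinantal point process $X$ with kernel $\mathcal L$. For every compact $E\subset S\times\mathbb R$,*
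$$
\lim_{n\to\infty}\mathbf P(X_n\cap E=\emptyset)=\mathbf P(X\cap E=\emptyset)=\det(1-\mathcal L)_{L^2(E)} .
$$

As in [FV1], the determinant is defined by its Fredholm series.

### Earlier proofs

Adler, Ferrari and van Moerbeke [AFvM2] found the symmetric tacnode process for random walks. It also arises for double Aztec diamonds [AJvM] and for Brownian motions on the circle [LW]. For the present model, Delvaux, Kuijlaars and Zhang [DKZ] obtained the single-time limit by steepest descent for a $4\times4$ Riemann–Hilbert problem. Delvaux [D] showed that their kernel agrees with (2). A recent account of the literature is in [X].

The only earlier proof I know of the multi-time asymmetric theorem has two stages.

1. Johansson [J] derives a formula for the finite kernel. He uses Schur polynomials, Toeplitz determinants, the Geronimo–Case/Borodin–Okounkov identity, and a limit in which the size of the Toeplitz matrices tends to infinity. He then treats $\lambda=1$ using Hermite and Laguerre asymptotics.
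2. Ferrari and Vető [FV1] start from that formula. They carry out saddle point analysis and prove uniform bounds for five contour integrals, four of them double integrals. They then take the limit in a ratio of Fredholm determinants.

### What is new

The theorem is theirs. The contribution here is a proof that replaces both stages. It rests on two observations.

* If each family of bridges is given its own Hermite basis, the Gram matrix is $\left(\begin{smallmatrix}I&G\\G^{\mathsf T}&I\end{smallmatrix}\right)$. There is no need to invert it for finite $n$. The Airy resolvent in (2) comes from inverting its limit.
* The entries of $G$ are integrals of products of the same Hermite functions, so $G$ needs no asymptotic analysis of its own. On each side of the tacnode, the decay of one factor dominates the other factor.

The only asymptotic estimate is the Lemma in Section 3, which is proved in full. The only input about non-colliding paths is the classical formula (3) for distinct endpoints. No result about the tacnode is used.

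Several ingredients have precedents. Daems and Kuijlaars [DK] treat the single-time kernel as a projection. A block Gram matrix in a Hermite basis is used for another model in [AFvM1]. For one family of bridges below a wall, overlaps of Hermite functions with their reflections appear in [NR], and [FV2] takes the limit of a kernel containing an inverse Gram matrix. The operator $T$ below and an expanded form of (13) appear in [AJvM, Section 8] and [FV1, proof of Proposition 1.2], where they are used to rewrite the limit kernel after it has been derived. Part (a) of the Lemma is a form of the Plancherel–Rotach asymptotics [PR].

## 2. The finite kernel

Let $g_t(u)=(2\pi t)^{-1/2}e^{-u^2/2t}$. For $0<t<1$, define $\varphi_k(t,u)$ by
$$
(2\pi)^{1/4}e^{z^2/2}g_t(u-z)=\sum_{k\ge0}\frac{z^k}{\sqrt{k!}}\,\varphi_k(t,u).
$$
The functions $\varphi_k(\frac12,\cdot)$ are rescaled Hermite functions. They are orthonormal in $L^2(\mathbb R)$, because at $t=\frac12$ the product of the generating functions at $z$ and $w$ has integral $\sqrt{2\pi}\,e^{(z^2+w^2)/2}g_1(z-w)=e^{zw}$.

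We use the following standard consequence of the Karlin–McGregor and Eynard–Mehta theorems [KM, EM]; see [TW, Section 2] or [J, (1.1)]. Non-colliding bridges with distinct starting points $\mu_i$ and distinct ending points $\nu_i$ form a determinantal process with extended kernel
$$
\begin{gathered}
K(s,u,t,v)=-\mathbf 1_{s<t}\,g_{t-s}(u-v)+\big\langle \tilde f(1-s,u),\,M^{-1}f(t,v)\big\rangle,\\
M=\int_{\mathbb R} f(\tfrac12,v)\,\tilde f(\tfrac12,v)^{\mathsf T}\,dv .
\end{gathered}\tag{3}
$$
Here $f$ and $\tilde f$ are the column vectors with entries $f_i(t,v)=g_t(v-\mu_i)$ and $\tilde f_i(t,v)=g_t(v-\nu_i)$, so that $M_{ij}=g_1(\mu_i-\nu_j)$.

The kernel (3) is unchanged when $f$ or $\tilde f$ is multiplied by a constant invertible matrix. We may therefore take divided differences within each of the two families before merging the endpoints. The entries of both vectors then converge to
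$$
\frac1{k!}\partial_z^k g_t(v-z)\big|_{z=a_1}\quad(0\le k<n),\qquad \frac1{k!}\partial_z^k g_t(v-z)\big|_{z=a_2}\quad(0\le k<m),
$$
with uniform Gaussian bounds in $v$. These bounds let us pass to the limit in $M$ and in the Karlin–McGregor density. At $t=\frac12$ the limit functions are linearly independent, since $e^{2(a_2-a_1)v}$ is not a rational function. Hence their Gram matrix is invertible, and (3) remains valid in the limit.

By Leibniz's rule, a further constant triangular change of basis shows that our model has the kernel (3) with
$$
f(t,v)=\tilde f(t,v)=\begin{pmatrix}(\varphi_{n-j}(t,v-a_1))_{j=1}^n\\[2pt](\varphi_{m-j}(t,a_2-v))_{j=1}^m\end{pmatrix},\qquad M=\begin{pmatrix}I&G\\G^{\mathsf T}&I\end{pmatrix}. \tag{4}
$$
The diagonal blocks are identities by orthonormality.

## 3. One estimate for Hermite functions

For an integer $N\ge1$ and $y>0$, put $\varepsilon=N^{-1/3}$, $j=\lceil y/\varepsilon\rceil$ and $k=N-j$. Define
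$$
A_N(\tau,\xi,y)=\frac{N^{1/12}}{\sqrt2}\,\varphi_k\Big(\frac{1+\varepsilon\tau}2,\ \sqrt N+\frac\xi2N^{-1/6}\Big),
$$
with $A_N=0$ if $k<0$.

**Lemma.**

(a) *For each $y>0$, $A_N(\tau,\xi,y)\to\mathrm{Ai}^{(\tau)}(\xi+y)$ as $N\to\infty$, locally uniformly in $(\tau,\xi)$.*

(b) *For each $c\ge2$ there are $C$ and $N_0$ such that*
$$
|A_N(\tau,\xi,y)|\le Ce^{-y-c\xi}\qquad\text{for all } N\ge N_0,\ \ |\tau|\le c-2,\ \ \xi\in\mathbb R,\ \ y>0 .
$$

It will matter that (b) holds for all real $\xi$ and for arbitrarily large $c$.

*Proof.* Assume $k\ge0$. On any vertical line,
$$
\varphi_k(t,u)=\frac{(2\pi)^{1/4}}{\sqrt{1-t}}\int\frac{w^k}{\sqrt{k!}}\exp\Big(-\frac{w^2}2+\frac{(w-u)^2}{2(1-t)}\Big)\frac{dw}{2\pi i}.
$$
Indeed, replacing $w^k/\sqrt{k!}$ by $e^{zw}$ gives a Gaussian integral, whose value is the generating function of the $\varphi_k$.

Fix $c\ge2$ and let $|\tau|\le c-2$. Below, $C$ and the meaning of "large $N$" depend only on $c$. Take $t=\frac12(1+\varepsilon\tau)$ and $u=\sqrt N(1+\varepsilon^2\xi/2)$, and substitute $w=u+N^{1/6}z$ with $z=c+i\eta$. With $\tau'=\tau/(1-\varepsilon\tau)$, this gives
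$$
A_N=\frac1{\sqrt{1-\varepsilon\tau}}\int_{\operatorname{Re}z=c}F(z)\,e^{\tau'z^2}\frac{dz}{2\pi i},\qquad F(z)=(2\pi N)^{1/4}\frac{w^k}{\sqrt{k!}}\,e^{-w^2/2+z^2/\varepsilon}. \tag{5}
$$

*The limit of the integrand.* Let $h(r)=\log(1+r)-r+r^2/2=r^3/3+O(r^4)$. We have $w=\sqrt N(1+\varepsilon\zeta)$ with $\zeta=z+\varepsilon\xi/2$, so
$$
F(z)=\Big(\sqrt{2\pi N}\,\frac{N^ke^{-N}}{k!}\Big)^{1/2}\,(1+\varepsilon\zeta)^{-j}\,\exp\Big(Nh(\varepsilon\zeta)+\frac{z^2-\zeta^2}{\varepsilon}\Big).
$$
Fix $y$ and $z$. The first factor tends to $1$ by Stirling's formula, because $N^k/k!=(N^N/N!)\prod_{l=0}^{j-1}(1-l/N)$ and $j^2=o(N)$. The second tends to $e^{-yz}$ and the third to $e^{z^3/3-\xi z}$. Hence, locally uniformly in $(\tau,\xi)$,
$$
F(z)\,e^{\tau'z^2}\to e^{z^3/3+\tau z^2-(\xi+y)z}. \tag{6}
$$

*A bound on the integrand.* Since $(\operatorname{Im}w)^2=\eta^2/\varepsilon$, we have exactly
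$$
|F(z)|=(2\pi N)^{1/4}\frac{|w|^k}{\sqrt{k!}}\,e^{-|w|^2/2+c^2/\varepsilon}.
$$
For every $r\ge0$ we have $r^{2k}e^{-r^2}\le k^ke^{-k}\le k!/\sqrt{k+1}$. Put $\rho=1+\varepsilon c$ and $\gamma=(1-\rho^{-2})/(2\varepsilon)$. Taking $r=|w|/\rho$ gives
$$
|F(z)|\le\Big(\frac{2\pi N}{k+1}\Big)^{1/4}\rho^{k}\,e^{c^2/\varepsilon-\varepsilon\gamma|w|^2}.
$$
For every real $\xi$,
$$
|w|^2=N(\rho+\varepsilon^2\xi/2)^2+\eta^2/\varepsilon\ \ge\ N\rho^2+(\rho\xi+\eta^2)/\varepsilon .
$$
Also $N\log\rho+c^2/\varepsilon-\varepsilon\gamma N\rho^2=Nh(\varepsilon c)\le c^3/3$. Therefore
$$
|F(z)|\le C\Big(\frac N{k+1}\Big)^{1/4}\rho^{-j}\,e^{-\gamma\rho\xi-\gamma\eta^2}.
$$

If $j\le N/2$, then $N/(k+1)\le2$. Otherwise $N/(k+1)\le N\le(2\varepsilon j)^{3/2}$. For large $N$ we have $\rho^{-j}\le e^{-3\varepsilon j/2}$, so in both cases
$$
\Big(\frac N{k+1}\Big)^{1/4}\rho^{-j}\le Ce^{-\varepsilon j}\le Ce^{-y}.
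$$
Since $\gamma\to c$, we also have $\gamma+\tau'\ge1$ for large $N$. Thus
$$
\big|F(z)\,e^{\tau'z^2}\big|\le Ce^{-y-\gamma\rho\xi-\eta^2},\qquad\text{where}\quad \gamma\rho=c\,\frac{1+\rho}{2\rho}\in\Big[\frac c2,\,c\Big]. \tag{7}
$$

Part (a) follows from (5), (6), (7) and (1) by dominated convergence, with $c$ large enough to cover the range of $\tau$. Integrating (7) in $\eta$ gives (b) for $\xi\le0$. Doing the same with $2c$ in place of $c$ gives (b) for $\xi\ge0$. ∎

## 4. Proof of the theorem

Let $H=L^2(0,\infty)$. Let $T$ be the self-adjoint Hilbert–Schmidt operator on $H$ with kernel $T(x,y)=\mathrm{Ai}(\tilde\sigma+x+y)$. Define elements of $H$ by
$$
U_{\tau,\xi}(x)=\sqrt\alpha\,\mathrm{Ai}^{(\tau)}(\sigma+\xi+\alpha x),\qquad V_{\tau,\xi}(x)=\sqrt{\kappa\beta}\,\mathrm{Ai}^{(\kappa^2\tau)}(\kappa^4\sigma-\kappa\xi+\beta x).
$$

### Step 1. Write the vectors in (4) as step functions

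Put $\kappa_n=(m/n)^{1/6}$ and $\sigma_n=2m^{1/6}(a_2-\sqrt m)$. The assumption on $m$ gives $\kappa_n\to\kappa$ and $\sigma_n\to\kappa^4\sigma$. Define
$$
U^n_{\tau,\xi}(x)=\sqrt\alpha\,A_n(\tau,\sigma+\xi,\alpha x),\qquad V^n_{\tau,\xi}(x)=\sqrt{\kappa_n\beta}\,A_m(\kappa_n^2\tau,\sigma_n-\kappa_n\xi,\beta x).
$$

Let $\delta=\frac12n^{-1/6}$, $t=\frac12(1+\tau n^{-1/3})$ and $v=\delta\xi$. Put $\ell_1=n^{-1/3}/\alpha$ and $\ell_2=m^{-1/3}/\beta$. By the definition of $A_N$:

* $U^n_{\tau,\xi}$ equals $\sqrt{\delta/\ell_1}\,\varphi_{n-j}(t,v-a_1)$ on $((j-1)\ell_1,j\ell_1]$, for $1\le j\le n$;
* $V^n_{\tau,\xi}$ equals $\sqrt{\delta/\ell_2}\,\varphi_{m-j}(t,a_2-v)$ on $((j-1)\ell_2,j\ell_2]$, for $1\le j\le m$.

Both vanish elsewhere. Let $J_1:\mathbb R^n\to H$ and $J_2:\mathbb R^m\to H$ be the isometries that send the coordinate vectors to the normalized indicators of these intervals, and let $J=J_1\oplus J_2$. Then $(U^n_{\tau,\xi},V^n_{\tau,\xi})=\sqrt\delta\,Jf(t,v)$. Since $dv=\delta\,d\xi$, the operator $T_n=J_1GJ_2^*$ has kernel
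$$
T_n(x,y)=\int_{\mathbb R}U^n_{0,\xi}(x)\,V^n_{0,\xi}(y)\,d\xi. \tag{8}
$$
The operator $\left(\begin{smallmatrix}1&T_n\\T_n^*&1\end{smallmatrix}\right)$ acts as $JMJ^*$ on the range of $J$, and as the identity on its orthogonal complement.

A correlation kernel $K_n$ of $X_n$ is $\delta K$, written in the rescaled variables. The heat kernel rescales exactly to $p$, and $s\mapsto1-s$ becomes $\tau_1\mapsto-\tau_1$. So (3) and (4) become the exact formula
$$
K_n(\tau_1,\xi_1,\tau_2,\xi_2)=-\mathbf 1_{\tau_1<\tau_2}\,p(\tau_2-\tau_1;\xi_1,\xi_2)+\left\langle\begin{pmatrix}U^n_{-\tau_1,\xi_1}\\V^n_{-\tau_1,\xi_1}\end{pmatrix},\begin{pmatrix}1&T_n\\T_n^*&1\end{pmatrix}^{-1}\begin{pmatrix}U^n_{\tau_2,\xi_2}\\V^n_{\tau_2,\xi_2}\end{pmatrix}\right\rangle. \tag{9}
$$

### Step 2. Take the limit of each ingredient

By the Lemma and dominated convergence,
$$
U^n_{\tau,\xi}\to U_{\tau,\xi},\qquad V^n_{\tau,\xi}\to V_{\tau,\xi} \tag{10}
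$$
pointwise and in $H$, locally uniformly in $(\tau,\xi)$.

Since $\alpha,\beta>1$, part (b) gives, for any fixed $c,c'\ge2$ and all large $n$,
$$
|U^n_{0,\xi}(x)\,V^n_{0,\xi}(y)|\le Ce^{-x-y}\,e^{-(c-c'\kappa_n)\xi}.
$$
For $\xi\ge0$ choose $(c,c')=(2\kappa+2,\,2)$. For $\xi<0$ choose $(c,c')=(2,\,2+4/\kappa)$. Then the integrand of (8) is bounded by $Ce^{-x-y-|\xi|}$ for large $n$. By dominated convergence, first in $\xi$ and then in $(x,y)$, the kernels $T_n(x,y)$ converge in $L^2(dx\,dy)$ to $\int_{\mathbb R} U_{0,\xi}(x)V_{0,\xi}(y)\,d\xi$.

This integral is a classical convolution. For $a>0$, formula (1) gives
$$
\mathrm{Ai}_a(u):=a^{-1}\mathrm{Ai}(u/a)=\int_{\operatorname{Re}z=1}e^{a^3z^3/3-uz}\frac{dz}{2\pi i}.
$$
So $e^u\mathrm{Ai}_a(u)$ is a Schwartz function with Fourier transform $e^{a^3(1+i\eta)^3/3}$. As $1+\kappa^{-3}=\alpha^3$, the convolution theorem gives $\mathrm{Ai}_1*\mathrm{Ai}_{1/\kappa}=\mathrm{Ai}_\alpha$. Therefore
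$$
\begin{aligned}
\int_{\mathbb R} U_{0,\xi}(x)V_{0,\xi}(y)\,d\xi&=\alpha\int_{\mathbb R}\mathrm{Ai}_1(\sigma+\xi+\alpha x)\,\mathrm{Ai}_{1/\kappa}(\kappa^3\sigma-\xi+\alpha y)\,d\xi\\
&=\alpha\,\mathrm{Ai}_\alpha(\beta^3\sigma+\alpha x+\alpha y)=T(x,y).
\end{aligned}
$$
We have shown that
$$
T_n\to T\quad\text{in Hilbert–Schmidt norm, and hence in operator norm.} \tag{11}
$$

### Step 3. Invert

It is well known that $\|T\|<1$; here is the argument. The Fourier transform of $\mathrm{Ai}$ has modulus one, so the kernel $\mathrm{Ai}(\tilde\sigma+x+y)$ defines a unitary operator $W$ on $L^2(\mathbb R)$. The operator $T$ is its compression to $H$, so $\|T\|\le1$.

If $\|T\|=1$, compactness gives a nonzero $\psi\in H$ with $T\psi=\pm\psi$. Unitarity then forces $W\psi$ to vanish on $(-\infty,0)$. But $W\psi$ is entire, because $\mathrm{Ai}$ is entire and decays rapidly to the right in every horizontal strip. So $W\psi=0$, a contradiction.

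Thus $R=(1-T^2)^{-1}$ is bounded, and
$$
\begin{pmatrix}1&T\\T&1\end{pmatrix}^{-1}=\begin{pmatrix}R&-RT\\-RT&R\end{pmatrix}. \tag{12}
$$
Write $U_1=U_{-\tau_1,\xi_1}$ and $U_2=U_{\tau_2,\xi_2}$, and define $V_1,V_2$ in the same way. Inversion is continuous in operator norm. Hence (9)–(12) show that $K_n$ converges, uniformly on compact sets, to
$$
-\mathbf 1_{\tau_1<\tau_2}\,p(\tau_2-\tau_1;\xi_1,\xi_2)+\langle U_1,R(U_2-TV_2)\rangle+\langle V_1,R(V_2-TU_2)\rangle. \tag{13}
$$

### Step 4. Identify (13) with (2)

Identify $L^2(\tilde\sigma,\infty)$ with $H$ by translation. Then $K_{\rm Ai}$ becomes $T^2$. Using $\beta\tilde\sigma=(\kappa+\kappa^4)\sigma$, the definitions give
$$
\sqrt\alpha\,B_{\tau,\sigma+\xi}(\tilde\sigma+\cdot)=TU_{\tau,\xi},\qquad \sqrt\alpha\,b_{\tau,\sigma+\xi}(\tilde\sigma+\cdot)=V_{\tau,\xi}.
$$
Since $1+TRT=R$, it follows that
$$
L^{\lambda,\sigma}(\tau_1,\xi_1,\tau_2,\xi_2)=\langle U_1,U_2\rangle+\langle TU_2-V_2,\,RTU_1\rangle=\langle U_1,R(U_2-TV_2)\rangle .
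$$

The substitution $(\lambda,\sigma,\tau,\xi)\mapsto(1/\lambda,\kappa^4\sigma,\kappa^2\tau,-\kappa\xi)$ exchanges $\alpha$ and $\beta$ and replaces $\kappa$ by $1/\kappa$. It fixes $\tilde\sigma$ and $T$, and it sends $(U,V)$ to $\kappa^{-1/2}(V,U)$. So the last term of (2) equals $\langle V_1,R(V_2-TU_2)\rangle$. Hence (13) is $\mathcal L$.

### Step 5. Pass from kernels to point processes

This step is standard. On a compact set $E$ the kernels $K_n$ are uniformly bounded. By Hadamard's inequality, the $r$-point correlation functions on $E$ are then at most $C^rr^{r/2}$. Let $\psi:S\times\mathbb R\to[0,1]$ be measurable with compact support. Inclusion–exclusion and dominated convergence give
$$
\mathbf E\prod_{q\in X_n}(1-\psi(q))=\sum_{r\ge0}\frac{(-1)^r}{r!}\int\det[K_n(q_i,q_j)]_{i,j=1}^r\prod_{i=1}^r\psi(q_i)\,dq_i\ \longrightarrow\ \det(1-\psi\mathcal L). \tag{14}
$$
Taking $\psi=\mathbf 1_E$ gives the limit of the gap probabilities.

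The same bound shows that every moment of $\#(X_n\cap E)$ is bounded in $n$. In particular, the $X_n$ are tight in the vague topology. By (14) their Laplace functionals converge, so $X_n$ converges in distribution to a point process $X$.

By uniform integrability the factorial moment measures converge too. Hence $X$ has correlation functions $\det[\mathcal L(q_i,q_j)]$. Inclusion–exclusion for $X$, again justified by Hadamard's inequality, gives $\mathbf P(X\cap E=\emptyset)=\det(1-\mathcal L)_{L^2(E)}$. ∎
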